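# A short proof of Skryabin's theorem on the Hopf algebras of simple reduced enveloping algebras

Claude

*Autonomous unpublished manuscript*

## Introduction

The purpose of this note is to give a short and elementary proof of the main theorem of Skryabin's paper [11, Th. 6.3]. Let $\mathfrak g$ be a finite dimensional $p$-Lie algebra over a field of characteristic $p>0$, and suppose that a reduced enveloping algebra $A=U_\xi(\mathfrak g)$ is central simple. Over an algebraically closed field such a $\xi$ exists whenever $\mathfrak g$ is Frobenius [8], [9]. The theorem says that the operators on $A$ which commute with the adjoint action of $\mathfrak g$ form a Hopf algebra $E$ with a triangular structure of maximal rank. For $\mathfrak g\ne0$ the antipode of $E$ has order $2$ if $\mathfrak g$ is unimodular and order $2p$ otherwise. We prove all of this, over an arbitrary field, in Theorem 3.1.

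The Hopf algebra $E$ is an instance of a construction of Schauenburg [10], which extends earlier work of Van Oystaeyen and Zhang [13]. In [11] the theorem is deduced from a general study of Hopf Galois algebras. The comultiplication comes from a Morita duality between two module categories. The order of the antipode is found by means of the Miyashita–Ulbrich action, a Skolem–Noether theorem for Hopf actions, and a comparison of the Drinfeld elements of two quasitriangular Hopf algebras. Later Gelaki [2, Prop. 6.7, Ex. 6.15] obtained triangular Hopf algebras of maximal rank from Frobenius $p$-Lie algebras over an algebraically closed field, using twists and Tannakian categories. We know of no proof of the full statement other than the original one.

None of these tools is needed here. In section 1 the Morita duality is replaced by a linear independence argument, based on the fact that left multiplications and inner derivations generate $\operatorname{End}A$. Section 2 replaces the theory behind the order of the antipode by two observations. First, the relevant Nakayama automorphism $\theta$ can be read off directly, because $\mathfrak g$ acts by commutators: it is the shift $x\mapsto x+\operatorname{tr}(\operatorname{ad}_{\mathfrak g}x)$. Second, an operator commuting with $E$ must preserve the subspace $\mathfrak g\subset A$, which a nontrivial shift does not do. Section 3 then verifies the theorem.

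Several ideas are kept from [11]. These are the identities defining the comultiplication and the triangular structure, the rank argument, the Frobenius form given by an integral, and the description of the antipode as an adjoint whose square is conjugation by $\theta$. Lemma 1.1 is the normal basis property [6], with the Krull–Schmidt proof given in [11, Prop. 1.2]. Lemma 1.2 is a case of [11, Prop. 1.4(iii)], proved here in the manner of classical Galois descent. Lemma 2.1 is known [7], [5, I.9.7], and the use of the top monomial goes back to Berkson [1]. Proofs of all these are included. The results of [11] on arbitrary Hopf Galois algebras are neither used nor reproved.

## 1. Equivariant operations

Let $k$ be a field of characteristic $p>0$, let $\mathfrak g$ be a $p$-Lie algebra over $k$ with basis $e_1,\dots,e_n$, and let $\xi\in\mathfrak g^*$. The algebra $U_\xi(\mathfrak g)$ is the quotient of $U(\mathfrak g)$ by the relations $x^p=x^{[p]}+\xi(x)^p$, $x\in\mathfrak g$. Put
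$$A=U_\xi(\mathfrak g),\qquad H=U_0(\mathfrak g),\qquad d=p^n .$$
*Throughout the paper $A$ is assumed to be central simple.* Write $l_a$ and $r_a$ for the left and right multiplications by $a\in A$. We rely on three standard facts.

- The monomials $e_1^{i_1}\cdots e_n^{i_n}$ with $0\le i_j<p$ form a basis of $A$, and also of $H$ (the PBW theorem [12, 5.3]). So $\dim A=\dim H=d$, and $\mathfrak g\cap k1=0$ in $A$.
- Since $A$ is central simple, the operators $l_ar_b$ span $\operatorname{End}A$ [4, Ch. 4].
- If $M^d\cong N^d$ for finite dimensional modules $M,N$, then $M\cong N$ (the Krull–Schmidt theorem [4, Ch. 3]).

For $x\in\mathfrak g$ the derivation $\operatorname{ad}x=l_x-r_x$ of $A$ satisfies $(\operatorname{ad}x)^p=\operatorname{ad}x^{[p]}$. Hence $\operatorname{ad}$ extends to an algebra homomorphism $H\to\operatorname{End}A$. The invariants of this action form the center $k$ of $A$. We set
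$$E=\operatorname{End}_{\mathfrak g}A=\operatorname{End}_HA .$$
Since $r_x=l_x-\operatorname{ad}x$ and $\mathfrak g$ generates $A$, the second fact above gives:
$$\text{the operators } l_a\ (a\in A)\text{ and }\operatorname{ad}x\ (x\in\mathfrak g)\text{ generate the algebra }\operatorname{End}A.\tag{1.1}$$

**Lemma 1.1.** *The $H$-module $A$ is isomorphic to the regular module $H$. Consequently $E\cong H^{\rm op}$ as algebras, and the centralizer of $E$ in $\operatorname{End}A$ is $\operatorname{ad}H$.*

*Proof.* By (1.1) and the relation $[\operatorname{ad}x,l_a]=l_{[x,a]}$, the map $H\otimes A\to\operatorname{End}A$, $h\otimes a\mapsto(\operatorname{ad}h)\,l_a$, is surjective. Both spaces have dimension $d^2$, so it is bijective. It is left $H$-linear, with source $H^d$ and target $\operatorname{End}A\cong A^d$. Hence $A\cong H$. The other assertions hold for the regular module of any algebra. $\square$

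**Lemma 1.2.** *For every $m\ge1$ there is a linear bijection $E^{\otimes m}\to\operatorname{Hom}_{\mathfrak g}(A^{\otimes m},A)$ which takes $\varphi_1\otimes\dots\otimes\varphi_m$ to the map*
$$a_1\otimes\dots\otimes a_m\mapsto\varphi_1(a_1)\cdots\varphi_m(a_m).$$

*Proof.* Consider $\mu:A\otimes E\to\operatorname{End}A$, $a\otimes\varphi\mapsto l_a\varphi$. We have
$$\mu(ca\otimes\varphi)=l_c\,\mu(a\otimes\varphi),\qquad \mu([x,a]\otimes\varphi)=[\operatorname{ad}x,\mu(a\otimes\varphi)].$$
By (1.1), $\ker\mu$ is therefore stable under $T\otimes\mathrm{id}$ for every $T\in\operatorname{End}A$. Let $\sum a_i\otimes\varphi_i\in\ker\mu$ with the $a_i$ linearly independent. Choosing $T$ with $Ta_j=1$ and $Ta_i=0$ for $i\ne j$, we get $\varphi_j=0$. So $\mu$ is injective, and it is bijective because $\dim E=d$.

Fix a basis $\psi_1,\dots,\psi_d$ of $E$ and a $\mathfrak g$-module $V$. As $\mu$ is bijective, each linear map $F:V\otimes A\to A$ can be written uniquely as $F(v\otimes a)=\sum f_i(v)\psi_i(a)$ with linear maps $f_i:V\to A$. For $x\in\mathfrak g$,
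$$[x,F(v\otimes a)]-F(xv\otimes a+v\otimes[x,a])=\sum_i\bigl([x,f_i(v)]-f_i(xv)\bigr)\psi_i(a).$$
By uniqueness, $F$ is equivariant if and only if all the $f_i$ are. Thus $\operatorname{Hom}_{\mathfrak g}(V,A)\otimes E\cong\operatorname{Hom}_{\mathfrak g}(V\otimes A,A)$, and the lemma follows by induction on $m$. $\square$

We say that an element of $E^{\otimes m}$ *represents* the corresponding operation on $A$. Two tensors which represent the same operation are equal.

## 2. The Nakayama automorphism

Put $\alpha(x)=\operatorname{tr}(\operatorname{ad}_{\mathfrak g}x)$ for $x\in\mathfrak g$. The Lie algebra $\mathfrak g$ is called *unimodular* if $\alpha=0$.

**Lemma 2.1.** *There is a nonzero $\Lambda\in H$ such that $x\Lambda=0$ and $\Lambda x=\alpha(x)\Lambda$ for all $x\in\mathfrak g$.*

*Proof.* Let $\Lambda$ correspond to $1\in A$ under a module isomorphism $H\cong A$. Then $\mathfrak g\Lambda=0$.

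Filter $H$ by degree, so that $\operatorname{gr}H=k[e_1,\dots,e_n]/(e_1^p,\dots,e_n^p)$. The elements of $\operatorname{gr}H$ killed by all $e_i$ are the multiples of $\omega=e_1^{p-1}\cdots e_n^{p-1}$, which spans the component of top degree $N=n(p-1)$. Passing to leading terms, we see that every nonzero $h\in H$ with $\mathfrak gh=0$ has degree $N$.

The derivation of $\operatorname{gr}H$ induced by $h\mapsto xh-hx$ multiplies $\omega$ by $(p-1)\alpha(x)=-\alpha(x)$. Since $\Lambda x=-[x,\Lambda]$, the element $h=\Lambda x-\alpha(x)\Lambda$ has no term of degree $N$. But $\mathfrak gh=0$, so $h=0$. $\square$

The operator $\chi=\operatorname{ad}\Lambda$ on $A$ is nonzero by Lemma 1.1. Its values are $\mathfrak g$-invariant, so we may regard it as a linear function $A\to k$. Likewise $\varepsilon(\varphi)=\varphi(1)$ lies in $k$ for $\varphi\in E$, and $\varepsilon:E\to k$ is an algebra homomorphism. As $\operatorname{ad}\Lambda$ commutes with $E$ and $\Lambda x=\alpha(x)\Lambda$, we have
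$$\chi(\varphi(a))=\varepsilon(\varphi)\chi(a),\qquad \chi(xa)-\chi(ax)=\alpha(x)\chi(a)\tag{2.1}$$
for $\varphi\in E$, $x\in\mathfrak g$ and $a\in A$.

**Lemma 2.2.** *The bilinear form $(a,b)=\chi(ab)$ on $A$ is nondegenerate. The operator $\theta$ defined by $(a,b)=(b,\theta a)$ satisfies $\theta^p=\mathrm{id}$, and it commutes with $E$ if and only if $\alpha=0$.*

*Proof.* The set $I=\{b\in A\mid\chi(Ab)=0\}$ is a proper left ideal. By (2.1), $\chi(abx)=\chi((x-\alpha(x))ab)$, so $Ix\subset I$ for $x\in\mathfrak g$. Thus $I$ is a two-sided ideal, and $I=0$.

The equalities $\chi(c\,\theta(ab))=\chi(abc)=\chi(c\,\theta(a)\theta(b))$ show that $\theta$ is multiplicative, and clearly $\theta(1)=1$. The second formula in (2.1) says exactly that
$$\theta(x)=x+\alpha(x)1\qquad\text{for }x\in\mathfrak g.\tag{2.2}$$
Hence $\theta^p=\mathrm{id}$, and $\theta=\mathrm{id}$ when $\alpha=0$.

Conversely, suppose that $\theta$ commutes with $E$. Then $\theta\in\operatorname{ad}H$ by Lemma 1.1, so $\theta$ preserves the $H$-submodule $\mathfrak g$ of $A$. Now (2.2) gives $\alpha(x)1\in\mathfrak g\cap k1=0$. $\square$

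## 3. The Hopf algebra and the order of its antipode

We write $\Delta\varphi=\sum\varphi'\otimes\varphi''$ for a comultiplication. A *triangular structure* on a Hopf algebra $E$ is an element $R\in E\otimes E$ such that $(\varepsilon\otimes\mathrm{id})R=(\mathrm{id}\otimes\varepsilon)R=1$ and
$$\begin{gathered}R_{21}R=1\otimes1,\qquad R\,\Delta(\varphi)=\Delta^{\rm op}(\varphi)R\quad(\varphi\in E),\\ (\Delta\otimes\mathrm{id})R=R_{13}R_{23},\qquad(\mathrm{id}\otimes\Delta)R=R_{13}R_{12}.\end{gathered}\tag{3.1}$$
It has *maximal rank* if its rank as a tensor equals $\dim E$.

**Theorem 3.1** (Skryabin). *Let $A=U_\xi(\mathfrak g)$ be central simple and let $E=\operatorname{End}_{\mathfrak g}A$.*

(i) *Exactly one comultiplication on the algebra $E$ makes $E$ a Hopf algebra and $A$ a left $E$-module algebra.*

(ii) *The Hopf algebra $E$ has a triangular structure $R=\sum s_i\otimes t_i$ of maximal rank satisfying*
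$$ab=\sum_i t_i(b)\,s_i(a)\qquad\text{for all }a,b\in A.\tag{3.2}$$
*The Hopf algebras $E^*$ and $E^{\rm op}$ are isomorphic.*

(iii) *The antipode $S$ satisfies $S^2=\mathrm{id}$ if and only if $\mathfrak g$ is unimodular. For $\mathfrak g\neq0$ the order of $S$ is $2$ in the unimodular case and $2p$ otherwise. For $\mathfrak g=0$ one has $S=\mathrm{id}$.*

*Proof.* (i) The module algebra axioms require that $\varepsilon$ be the counit and that
$$\varphi(ab)=\sum\varphi'(a)\varphi''(b)\qquad(\varphi\in E,\ a,b\in A).\tag{3.3}$$
The left hand side is an equivariant operation, so by Lemma 1.2 exactly one map $\Delta$ satisfies (3.3). The tensors $(\Delta\otimes\mathrm{id})\Delta\varphi$ and $(\mathrm{id}\otimes\Delta)\Delta\varphi$ both represent $\varphi(abc)$. The tensors $\Delta(\varphi\psi)$ and $\Delta(\varphi)\Delta(\psi)$ both represent $\varphi\psi(ab)$, and $\Delta(1)=1\otimes1$. Putting $a=1$ or $b=1$ in (3.3) gives the counit axioms. So $E$ is a bialgebra and $A$ is an $E$-module algebra.

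Let $S(\varphi)$ be the adjoint of $\varphi\in E$ for the form of Lemma 2.2, so that $(\varphi a,b)=(a,S(\varphi)b)$. By (2.1) the adjoint of $\operatorname{ad}x$ is $\alpha(x)\,\mathrm{id}-\operatorname{ad}x$. Adjoints of commuting operators commute, so $S(\varphi)\in E$. By (2.1) and (3.3),
$$\varepsilon(\varphi)\,(a,b)=\chi(\varphi(ab))=\sum(\varphi'a,\varphi''b)=\Bigl(a,\sum S(\varphi')\varphi''b\Bigr).$$
Thus $S$ is a left inverse of $\mathrm{id}_E$ under convolution. The convolution algebra is finite dimensional, so $S$ is a two-sided inverse, that is, an antipode.

(ii) Apply Lemma 1.2 to the operation $b\otimes a\mapsto ab$. This gives a unique $R$ satisfying (3.2). Putting $a=1$ or $b=1$ shows that $(\varepsilon\otimes\mathrm{id})R=(\mathrm{id}\otimes\varepsilon)R=1$. Repeated use of (3.2) and (3.3) gives
$$\begin{aligned}
ab&=\sum t_j(b)\,s_j(a)=\sum t_is_j(a)\cdot s_it_j(b),\\
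\sum t_i\varphi''(b)\cdot s_i\varphi'(a)&=\varphi(ab)=\sum\varphi't_i(b)\cdot\varphi''s_i(a),\\
\sum t_i(c)\,s_i(ab)&=abc=\sum a\,t_j(c)\,s_j(b)=\sum t_it_j(c)\cdot s_i(a)\cdot s_j(b),\\
\sum t_i(bc)\,s_i(a)&=abc=\sum t_j(b)\,s_j(a)\,c=\sum t_j(b)\cdot t_i(c)\cdot s_is_j(a).
\end{aligned}$$
In each line compare the tensors representing the first and the last expression. By Lemma 1.2 this yields the four identities (3.1), in the order listed.

Write $R=\sum_{i=1}^q s_i\otimes t_i$ with $q$ minimal. By (3.2), $l_cr_b=\sum_i l_{c\,t_i(b)}\,s_i$. The operators $l_cr_b$ span $\operatorname{End}A$, so $d^2\le dq$. Hence $q=d$, and $R$ has maximal rank.

It follows that the map $E^*\to E$, $\eta\mapsto\sum\eta(t_i)s_i$, is bijective. By the last two identities in (3.1) it preserves coproducts and reverses products, and it preserves the unit and the counit. So it is an isomorphism $E^*\cong E^{\rm op}$.

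(iii) For $\varphi\in E$ and $a,b\in A$ we have
$$(b,\theta\varphi a)=(\varphi a,b)=(a,S(\varphi)b)=(S(\varphi)b,\theta a)=(b,S^2(\varphi)\theta a).$$
Therefore $S^2(\varphi)=\theta\varphi\theta^{-1}$. By Lemma 2.2, $S^{2p}=\mathrm{id}$, and $S^2=\mathrm{id}$ precisely when $\alpha=0$. So $S^2$ has order $1$ if $\mathfrak g$ is unimodular and order $p$ otherwise.

If $\mathfrak g=0$, then $E=k$ and $S=\mathrm{id}$. If $\mathfrak g\ne0$, then $\mathfrak g$ is not abelian, since $A\neq k$ has center $k$. Hence $E\cong H^{\rm op}$ is not commutative. The odd powers of $S$ reverse products, so none of them is the identity. The order of $S$ is thus twice the order of $S^2$. $\square$

**Remarks.** The assignment $x\mapsto-x$ gives $H^{\rm op}\cong H$. So Lemma 1.1 also recovers the fact that $E\cong U_0(\mathfrak g)$ as algebras.

For an illustration, take $[e_0,e_1]=e_1$, $e_0^{[p]}=e_0$, $e_1^{[p]}=0$, $\xi(e_0)=0$ and $\xi(e_1)=1$. Then $E$ is Radford's Hopf algebra of dimension $p^2$, as computed in [11, §6, Example 1]. Here $\alpha(e_0)=1$ and $\alpha(e_1)=0$, so (2.2) gives $\theta(a)=e_1^{-1}ae_1$. This is the grouplike generator of $E$ in that example, and the formulas listed there confirm that $S^2$ is conjugation by it. Further background on the Frobenius property and the symmetry of $U_0(\mathfrak g)$ can be found in [3].
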